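\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Common roots and $2$-adic Wronskian estimates for Legendre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stieltjes conjectured that a nonzero number is a root of at most one Legendre polynomial. Kadets and Mangoubi proved that a nonzero root of $P_l$ is a root of at most $2l$ of them, and Deng proved the full conjecture. We give a short, self-contained proof of both results. A telescoping identity shows that $(x^2-1)P_n'/P_n$ is a $2$-adically Lipschitz function of the degree $n$. By the maximum principle, this rules out a common nonzero root in two degrees of equal parity, which already gives the bound of Kadets and Mangoubi. A few more lines handle degrees of opposite parity.
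\end{abstract}

\maketitle

\section{Introduction}

Writing to Hermite in 1890, Stieltjes \cite{stieltjes} asked whether Legendre polynomials of different degrees can vanish at the same nonzero point. The purpose of this paper is to give a simple proof of the following theorem of Kadets and Mangoubi \cite[Theorem~1.2]{KM}.

\begin{theorem}\label{thm:main}
If $\alpha\neq 0$ and $P_l(\alpha)=0$, then the set $\{n\in\N\colon P_n(\alpha)=0\}$ has at most $2l$ elements.
\end{theorem}

Our argument gives the bound $2$ in place of $2l$. With one more step it gives the complete answer to Stieltjes's question, which is due to Deng \cite[Theorem~1.1]{deng-roots}.

\begin{theorem}\label{thm:stieltjes}
If $m\neq n$, then $P_m$ and $P_n$ have no common nonzero root.
\end{theorem}

Neither statement is new; the contribution of this paper is the proof. Before describing it, we recall the context and the earlier arguments.

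\subsection{Nodal sets and recurrences}
The zonal spherical harmonic of degree $n$ vanishes on the circle of colatitude $\theta$ exactly when $P_n(\cos\theta)=0$. Theorem~\ref{thm:stieltjes} thus says that the equator is the only nodal circle that can occur in two different degrees; compare \cite[\S1.4]{bourgain-rudnick}. Also, for fixed $\alpha$ the sequence $P_n(\alpha)$ obeys a linear recurrence with polynomial coefficients, so Theorem~\ref{thm:main} is a statement of Skolem--Mahler--Lech type. Both points of view are discussed in \cite[\S1]{KM}.

\subsection{Earlier proofs}
The $2$-adic arguments all start from Wahab's determination \cite{wahab} of the Newton polygon of $P_n(1+2u)$. Kadets and Mangoubi interpolate a normalization of $P_n(\alpha)$ by locally analytic functions of $n$. They count the zeros of these functions by estimating all their Taylor coefficients, using a series of inequalities for binary digit sums.

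The shortest earlier proof we know of, and the closest to ours, is Deng's \cite{deng-roots}. He observes that a common root of $P_m$ and $P_n$ is a triple root of $\int_1^x P_mP_n$, and that so are all its conjugates over $\Q_2$. This forces a long edge in the Newton polygon of the integral. Most of his paper is spent excluding such an edge: he expands $P_mP_n$ by Gaunt's linearization formula and analyzes the binary carries in the resulting coefficients.

Theorem~\ref{thm:stieltjes} also follows from the irreducibility over $\Q$ of $P_{2j}$ and $P_{2j+1}/x$. This is proved in Deng's preprint \cite{deng-irred}, and recovered in \cite{nguyen-dang}, by comparing real and $p$-adic estimates for resultants and treating small degrees separately.

\subsection{Description of the approach}
From Deng we take the triple root and the use of its conjugates. From Kadets and Mangoubi we take the idea of varying the degree $2$-adically. We apply it to the logarithmic derivative of $P_n$, for which it becomes elementary. Let $|\cdot|$ be the $2$-adic absolute value, and let $\|\cdot\|_\rho$ be the Gauss norm on the circle $|x-1|=\rho$ (see \S\ref{sec:gauss}). Our key estimate is the following.

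\begin{theorem}\label{thm:lipschitz}
For $0\leqslant m<n$ put
\[
h_{m,n}=(x^2-1)\left(\frac{P_n'}{P_n}-\frac{P_m'}{P_m}\right).
\]
Then $\|h_{m,n}\|_\rho\leqslant|n-m|$ for all $0<\rho\leqslant1$.
\end{theorem}

At a common root, $h_{m,n}$ vanishes and has derivative $(n-m)(m+n+1)/3$. When $m+n+1$ is odd, the maximum principle shows that this derivative is too large for a function obeying Theorem~\ref{thm:lipschitz}. We never compute a coefficient of $P_mP_n$ or of its integral. Consequently we need no linearization formula, no interpolation, and no binary digit analysis beyond the few lines that prove Wahab's theorem. The only outside inputs are three classical formulas for $P_n$ and textbook facts on valuations, all stated below.

\subsection{Organization of the paper}
Section~\ref{sec:legendre} contains the identities that we use, and \S\ref{sec:padic} the $2$-adic background. Theorem~\ref{thm:lipschitz} is proved in \S\ref{sec:lipschitz}, Theorem~\ref{thm:main} in \S\ref{sec:equal}, and Theorem~\ref{thm:stieltjes} in \S\ref{sec:opposite}.

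\section{Legendre polynomials and their Wronskians}\label{sec:legendre}

\subsection{Classical formulas}
The Legendre polynomials are given by
\begin{equation}\label{eq:expansion}
P_n(x)=\sum_{k=0}^n\binom{n+k}{2k}\binom{2k}{k}\left(\frac{x-1}{2}\right)^k .
\end{equation}
They satisfy the differential equation
\begin{equation}\label{eq:ode}
\bigl((x^2-1)P_n'\bigr)'=n(n+1)P_n
\end{equation}
and, for $n\geqslant1$, the relations
\begin{equation}\label{eq:ladder}
(x^2-1)P_n'=n(xP_n-P_{n-1}),\qquad (x^2-1)P_{n-1}'=n(P_n-xP_{n-1}).
\end{equation}
See \cite[(4.21.2), (4.2.1), (4.7.27)]{szego}. Recall also that $P_n(0)=0$ for odd $n$.

\subsection{The Wronskian}
For $0\leqslant m<n$ set
\[
W_{m,n}=(x^2-1)(P_mP_n'-P_m'P_n),
\]
so that $h_{m,n}=W_{m,n}/(P_mP_n)$. By \eqref{eq:ode},
\begin{equation}\label{eq:Wprime}
W_{m,n}'=(n-m)(m+n+1)P_mP_n .
\end{equation}

\begin{lemma}[Telescoping the Wronskian]\label{lem:telescope}
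The polynomial $W_{m,n}/(n-m)$ is a sum of terms of the form $xP_iP_j$ or $-P_iP_j$, with $i\leqslant m$ and $j\leqslant n$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ we have $W_{0,n}=n(xP_0P_n-P_0P_{n-1})$ by \eqref{eq:ladder}. For $m\geqslant1$, the two relations \eqref{eq:ladder} give, respectively,
\begin{align*}
W_{m,n}&=nP_m(xP_n-P_{n-1})-mP_n(xP_m-P_{m-1}),\\
W_{m-1,n-1}&=nP_{m-1}(P_n-xP_{n-1})-mP_{n-1}(P_m-xP_{m-1}).
\end{align*}
Subtracting, we get
\begin{equation}\label{eq:telescope}
W_{m,n}-W_{m-1,n-1}=(n-m)\bigl(xP_mP_n+xP_{m-1}P_{n-1}-P_mP_{n-1}-P_{m-1}P_n\bigr).
\end{equation}
Since the pair $(m-1,n-1)$ also has difference $n-m$, this completes the induction.
\end{proof}

\begin{remark}
We claim no novelty for \eqref{eq:telescope} as an identity. Divided by $n-m$ and differentiated, it is a two-degree form of Hargreaves's formula for the derivative of $x(P_n^2+P_{n-1}^2)-2P_nP_{n-1}$; see the examples in \cite[Ch.~XV]{WW}.
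\end{remark}

\section{Background from \texorpdfstring{$2$}{2}-adic analysis}\label{sec:padic}

Fix an embedding $\Qbar\subset\Qbar_2$. From now on $v$ is the valuation on $\Qbar_2$ with $v(2)=1$, and $|z|=2^{-v(z)}$. Elements that are conjugate over $\Q_2$ have the same valuation.

\subsection{Gauss norms}\label{sec:gauss}
For $\rho>0$ let $C_\rho=\{z\in\Qbar_2\colon |z-1|=\rho\}$, and define the Gauss norm of a polynomial over $\Qbar_2$ by
\[
\Bigl\|\sum_k b_k(x-1)^k\Bigr\|_\rho=\max_k|b_k|\rho^k .
\]
This norm is ultrametric and, by Gauss's lemma, multiplicative. It therefore extends to rational functions, with the same two properties. The next lemma is standard.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $0<r<1$, and let $f\neq0$ be a rational function with no poles on $C_r$.
\begin{enumerate}
\item For $\alpha\in C_r$ we have $|f(\alpha)|\leqslant\|f\|_r$, with equality if $f$ has no zeros on $C_r$.
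\item If $f$ has a zero on $C_r$, and $\|f\|_\rho\leqslant1$ for all $0<\rho\leqslant1$, then $\|f\|_r<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=c\prod_\beta(x-\beta)^{e_\beta}$, the product being over the distinct zeros and poles. Then
\[
\|f\|_\rho=|c|\prod_\beta\max(\rho,|\beta-1|)^{e_\beta}.
\]
If $\beta\notin C_r$, then $|\alpha-\beta|=\max(r,|\beta-1|)$. If $\beta\in C_r$, then $|\alpha-\beta|\leqslant r$ and $e_\beta>0$. This proves (1). For (2), let $N\geqslant1$ be the number of zeros on $C_r$, counted with multiplicity. For $\lambda>1$ close enough to $1$, the product formula above gives
\[
\lambda^N\|f\|_r^2=\|f\|_{\lambda r}\,\|f\|_{r/\lambda}\leqslant1 . \qedhere
\]
\end{proof}

\subsection{Wahab's theorem}
Let $s(k)$ be the sum of the binary digits of $k$. Legendre's formula $v(k!)=k-s(k)$ shows that $v\bigl(\binom{2k}{k}\bigr)=s(k)$, and that $\binom{a+b}{a}$ is odd when $a$ and $b$ add without carries. The Newton polygon of $\sum c_ku^k\in\Q_2[u]$ is the lower convex hull of the points $(k,v(c_k))$. An edge of slope $\sigma$ and horizontal length $L$ corresponds to exactly $L$ roots of valuation $-\sigma$, counted with multiplicity \cite[Ch.~IV, \S3]{koblitz}.

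The following is a reformulation of \cite[Theorem~3.1]{wahab}, and we include its proof. It says that $P_n$ behaves $2$-adically like a truncated exponential series, for which see \cite{coleman}.

\begin{theorem}[Wahab]\label{thm:wahab}
Let $n=q_1+\dots+q_d$, where $q_1>\dots>q_d$ are powers of $2$.
\begin{enumerate}
\item For every $\rho>0$ we have $\|P_n\|_\rho=\max_{0\leqslant k\leqslant n}\rho^k/|k!|$.
\item For each $i$, the polynomial $P_n$ has exactly $q_i$ roots on the circle $|x-1|=2^{1/q_i-1}$. They are simple and conjugate over $\Q_2$. There are no other roots.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:expansion}, $P_n(1+2u)=\sum c_ku^k$ with $c_k=\binom{n+k}{2k}\binom{2k}{k}$, so $v(c_k)\geqslant s(k)$. Put $k_0=0$ and $k_i=q_1+\dots+q_i$. The numbers $2k_i$ and $n-k_i$ add without carries, so $v(c_{k_i})=s(k_i)=i$. Moreover, $s(k)\geqslant i$ for $k_{i-1}<k\leqslant k_i$. Hence the points $(k,v(c_k))$ and the points $(k,s(k))$, for $0\leqslant k\leqslant n$, have the same lower convex hull. Its vertices are the points $(k_i,i)$, and its $i$th edge has slope $1/q_i$ and length $q_i$.

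The norm $\|P_n\|_\rho=\max_k2^{-v(c_k)}(2\rho)^k$ depends only on this hull. We may therefore replace $v(c_k)$ by $s(k)$, which gives (1).

The $i$th edge gives $q_i$ roots with $v(u)=-1/q_i$, that is, with $|x-1|=2^{1/q_i-1}$. Such a root generates an extension of $\Q_2$ of ramification index at least $q_i$. So it has at least $q_i$ distinct conjugates, all of them roots on the same circle. This gives (2).
\end{proof}

\begin{corollary}\label{cor:dominate}
For every $\rho>0$ we have $\|P_j\|_\rho\leqslant\|P_n\|_\rho$ for $j\leqslant n$, and $\|P_n'\|_\rho\leqslant\|P_n\|_\rho$.
\end{corollary}

\begin{proof}
By \eqref{eq:expansion}, $P_j$ is an integer combination of the polynomials $(x-1)^k/k!$ with $k\leqslant j$, because $k!\binom{2k}{k}/2^k=1\cdot3\cdots(2k-1)$. Hence $P_j$ and $P_n'$ are both integer combinations of these polynomials with $k\leqslant n$. Now apply Theorem~\ref{thm:wahab}(1).
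\end{proof}

\section{\texorpdfstring{$2$}{2}-adic continuity of the logarithmic derivative}\label{sec:lipschitz}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
For $\rho\leqslant1$ we have $\|x\|_\rho=1$. By Corollary~\ref{cor:dominate}, every term in Lemma~\ref{lem:telescope} then has norm at most $\|P_m\|_\rho\|P_n\|_\rho$. Thus
\begin{equation}\label{eq:Wbound}
\|W_{m,n}\|_\rho\leqslant|n-m|\,\|P_m\|_\rho\|P_n\|_\rho ,
\end{equation}
which is the assertion.
\end{proof}

\section{Degrees of equal parity}\label{sec:equal}

We first show that a common root forces a lower bound on the norm of $h_{m,n}$. The conjugacy and the triple root used in the proof are those of \cite[Lemmas~4.1 and~4.2]{deng-roots}.

\begin{lemma}[Effect of a common root]\label{lem:common}
Let $m<n$, and suppose that $\alpha\neq0$ is a common root of $P_m$ and $P_n$. Put $r=|\alpha-1|$ and $h=h_{m,n}$.
\begin{enumerate}
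\item We have $r=2^{1/q-1}$, where $q\geqslant2$ is a power of $2$ occurring in the binary expansions of both $m$ and $n$. In particular, $1/2<r<1$.
\item The function $h$ is nonzero, vanishes at $\alpha$, and has no poles on $C_r$. Moreover,
\begin{equation}\label{eq:key}
|(n-m)(m+n+1)|\,\|P_n\|_r\leqslant\|h\|_r\,|P_n'(\alpha)| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:wahab}(2) once we exclude $q=1$. If $q=1$, then $n$ is odd and $P_n$ has only one root on $C_1$. That root is $0$, contrary to $\alpha\neq0$.

By Theorem~\ref{thm:wahab}(2) again, $P_m$ and $P_n$ have the same roots on $C_r$, namely the conjugates of $\alpha$, and these roots are simple. Let $\beta$ be one of them and put $\Delta=(n-m)(m+n+1)\neq0$. Then $W_{m,n}(\beta)=0$ and $P_mP_n=c(x-\beta)^2+\cdots$ with $c\neq0$. Integrating \eqref{eq:Wprime} gives $W_{m,n}=\frac{\Delta}{3}c(x-\beta)^3+\cdots$, and so
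\[
h=\frac{\Delta}{3}(x-\beta)+\cdots .
\]
Hence neither $h$ nor $h/P_n$ has a pole on $C_r$, and $h/P_n$ takes the value $\Delta/(3P_n'(\alpha))$ at $\alpha$. Since $|3|=1$, Lemma~\ref{lem:max}(1) applied to $h/P_n$ gives \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:equal}
If $m<n$ have the same parity, then $P_m$ and $P_n$ have no common nonzero root.
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is such a root, and use the notation of Lemma~\ref{lem:common}. Lemma~\ref{lem:max}(1) and Corollary~\ref{cor:dominate} give $|P_n'(\alpha)|\leqslant\|P_n\|_r$. Since $m+n+1$ is odd, \eqref{eq:key} yields
\[
\|h\|_r\geqslant|n-m| .
\]
But by Theorem~\ref{thm:lipschitz}, Lemma~\ref{lem:max}(2) applies to $h/(n-m)$. It gives $\|h\|_r<|n-m|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $P_0=1$, we have $l\geqslant1$. By Theorem~\ref{thm:equal}, the set in question contains at most one even number and at most one odd number. So it has at most $2\leqslant2l$ elements.
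\end{proof}

\begin{remark}
The hypothesis $\alpha\neq0$ enters through the inequality $r<1$, which makes Theorem~\ref{thm:lipschitz} available on both sides of the circle $C_r$. For the common root $0$ of $P_1$ and $P_3$ we have $r=1$ and $h_{1,3}=10x(x^2-1)/(5x^2-3)$. Here $\|h_{1,3}\|_1=|3-1|$, so the strict inequality fails, as it must.
\end{remark}

\section{Degrees of opposite parity}\label{sec:opposite}

For the remaining case we use Theorem~\ref{thm:lipschitz} differently, to sharpen the bound on $P_n'(\alpha)$.

\begin{proof}[Proof of Theorem~\ref{thm:stieltjes}]
By Theorem~\ref{thm:equal}, we may assume that $m<n$ and that $n-m$ is odd. Suppose that $\alpha\neq0$ is a common root, and let $q$, $r$ and $h$ be as in Lemma~\ref{lem:common}.

Since $r>1/2$, neither $1$ nor $-1$ lies on $C_r$. So the function
\[
\frac{h}{x^2-1}=\frac{P_n'}{P_n}-\frac{P_m'}{P_m}
\]
has no poles on $C_r$ and vanishes at $\alpha$. By Corollary~\ref{cor:dominate}, all its Gauss norms are at most $1$. Lemma~\ref{lem:max} therefore gives $\|h\|_r<\|x^2-1\|_r=|\alpha^2-1|$, and \eqref{eq:key} implies
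\begin{equation}\label{eq:lower}
|m+n+1|\,\|P_n\|_r<|(\alpha^2-1)P_n'(\alpha)| .
\end{equation}

Now let $k=n-q$. As $q$ does not occur in the binary expansion of $k$, the polynomial $P_k$ has no roots on $C_r$, and so $|P_k(\alpha)|=\|P_k\|_r$. We also have $W_{k,n}(\alpha)=(\alpha^2-1)P_k(\alpha)P_n'(\alpha)$. Hence Lemma~\ref{lem:max}(1) and \eqref{eq:Wbound} give
\begin{equation}\label{eq:upper}
|(\alpha^2-1)P_n'(\alpha)|\leqslant\frac{\|W_{k,n}\|_r}{\|P_k\|_r}\leqslant|q|\,\|P_n\|_r .
\end{equation}

Together, \eqref{eq:lower} and \eqref{eq:upper} show that $|m+n+1|<|q|$, that is, $2q$ divides $m+n+1$. This is impossible, as is also noted in the proof of \cite[Lemma~3.3]{deng-roots}. Indeed, the residues of $m$ and $n$ modulo $2q$ both lie in $[q,2q-1]$, so $m+n+1$ is congruent modulo $2q$ to an integer strictly between $2q$ and $4q$.
\end{proof}

\end{document}
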